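\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vps}{\varphi_{\sigma}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ddc}{\mathrm{dd^c}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Stable Pairs and Random Pencils]{Stable Pairs, Random Pencils, and
Properness of the Mabuchi Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

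\begin{abstract}
We give an elementary proof of Paul's theorem that a linearly normal projective
manifold is stable exactly when its Mabuchi energy is proper on the Bergman
metrics. The formula for the Mabuchi energy in terms of the resultant and the
hyperdiscriminant is proved along the way. It comes from one application of
Green's formula on a curve, averaged over random hyperplanes.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of Results}

Let $X^n\subset\PP^N$ be a connected projective manifold of degree $d\geq2$,
embedded by a complete linear system, and put $G=SL(N+1,\C)$. Write $R$ for the
resultant of $X$ and $\Delta$ for its hyperdiscriminant.\footnote{These
polynomials are described in Section \ref{pencils}, stable pairs in Section
\ref{pairs}, and the energy functionals in Section \ref{kahler}. The condition
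$d\geq2$ is needed for $\Delta$ to exist.}

\begin{definition}[Paul \cite{Pau13}]
We call $X$ \textbf{stable} when
$(v,w):=(R^{\deg\Delta},\Delta^{\deg R})$ is a stable pair for $G$.
\end{definition}

Set $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\overline{\partial}$, and let
$\om=\ddc\log|z|^2$ be the Fubini--Study form on $X$. An invertible matrix
$\sigma$ determines
\[
\vps=\log\frac{|\sigma z|^2}{|z|^2}\ ,\qquad \om_\sigma=\om+\ddc\vps\ .
\]
The Bergman space is $\mathcal{B}=\{\vps\mid\sigma\in G\}$. The Mabuchi energy
$\nu_\om$ is \emph{proper} on $\mathcal{B}$ if $\nu_\om-cJ_\om$ is bounded below
there for some $c>0$. We denote the average scalar curvature by $\mu$.

Our purpose is a simple proof of the main theorem of \cite{Pau13}.

\begin{theorem}\label{main}
$X$ is stable if and only if $\nu_\om$ is proper on $\mathcal{B}$. More
precisely, $n(n+1)-\mu>0$, and stability with exponent $m$ is equivalent to
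\[
\inf_{\mathcal{B}}\Big(\nu_\om-\frac{n(n+1)-\mu}{m+1}\,J_\om\Big)>-\infty\ .
\]
\end{theorem}

The difficulty lies in relating $\nu_\om$ to $\Delta$. For a polynomial
$P\neq0$ in the entries of a matrix $A$, put
\[
(\sigma\cdot P)(A)=P(A\sigma)\ ,\qquad \h(P)=\Ex\log|P(A)|^2\ .
\]
The expectation is taken over independent complex entries of density
$\pi^{-1}e^{-|a|^2}$. Thus $\h$ is a logarithmic Mahler measure. We scale $R$
and $\Delta$ so that $\h(R)=\h(\Delta)=0$.

\begin{theorem}\label{formula}
For every $\sigma\in GL(N+1,\C)$,
\[
d^2(n+1)\,\nu_\om(\vps)=\deg(R)\,\h(\sigma\cdot\Delta)
-\deg(\Delta)\,\h(\sigma\cdot R)\ .
\]
\end{theorem}

This is Theorem A of \cite{Pau12}, with the norms made explicit as in
\cite{Kap14,Pau21}. What is new here is the proof, which has two steps.
\begin{enumerate}
\item Fix all rows of $A$ but one. The fixed rows cut out a curve on $X$, and
Green's formula on this curve tells us how $\log|\Delta|^2$ depends on the free
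row.
\item Pass from $A$ to $A\sigma$ one row at a time and take expectations. The
terms of the Chen--Tian formula for $\nu_\om$ appear one after another.
\end{enumerate}
Beyond the definitions we use only textbook facts: Bertini's theorem, Lefschetz
pencils on a curve, the Poincar\'e--Lelong formula, and basic potential theory.

\begin{remark}
The argument in \cite{Pau13} quotes Theorem \ref{formula} and then applies a
numerical criterion for pairs. Paul, Sun and Zhang \cite{PSZ23} have since shown
that this criterion fails for general pairs. The later treatments
\cite{Pau21,DR24} do without it, and still rest on Theorem \ref{formula}. Our
deduction of Theorem \ref{main} from Theorem \ref{formula} also avoids the
criterion, and we claim no novelty for that deduction.
\end{remark}

\begin{remark}
In \cite{Pau12}, Theorem \ref{formula} is obtained from Bott--Chern forms and a
long curvature computation on a jet bundle. Its main lemma is reproved with
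Euler--Green currents in \cite{PS19}. The shortest earlier proof known to us is
Kapadia's \cite{Kap14}, which uses metrized Deligne pairings in the manner of
Zhang \cite{Zha96}; see \cite{Reb26} for recent work in that direction. The
bundle $K_X\otimes\mathcal{O}(n)$ and the Jacobian section used below are already
in \cite{Kap14}. Section \ref{comparison} compares the two proofs.
\end{remark}

\begin{remark}
For $R$ alone, our computation is essentially the classical one for the height
of a Chow form \cite{Phi91,BGS94}. Its reading as an energy is found in
\cite{Zha96,Pau04}. Exchanging independent variables one at a time is
Lindeberg's device.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{(Semi)stable Pairs}\label{pairs}

This section follows \cite{Pau13}. Let $v\in\V$ and $w\in\W$ be nonzero vectors
in finite dimensional rational $G$-modules, each with a Hermitian norm.

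\begin{definition}
The pair $(v,w)$ is \textbf{semistable} when the orbits $G\cdot[(v,w)]$ and
$G\cdot[(v,0)]$ have disjoint Zariski closures in $\PP(\V\oplus\W)$.
\end{definition}

Let $\epsilon_0,\dots,\epsilon_N$ be the weights of the diagonal torus of $G$ on
$\C^{N+1}$. Their convex hull $Q_N$ is a simplex with $0$ in its interior. The
\emph{degree} $q$ of $\V$ is the least positive integer such that $qQ_N$
contains all weights of $\V$. Let $G$ act on square matrices by left
multiplication, and let $\mathbb{I}$ be the identity matrix.

\begin{definition}
For an integer $m\geq1$, the pair $(v,w)$ is \textbf{stable with exponent $m$}
when $(\mathbb{I}^{\otimes q}\otimes v^{\otimes m},\,w^{\otimes(m+1)})$ is
semistable. It is \textbf{stable} when this holds for some $m$.
\end{definition}

\begin{proposition}\label{norms}
The pair $(v,w)$ is stable with exponent $m$ if and only if
\begin{equation}\label{pm}
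(m+1)\log\frac{\|\sigma\cdot w\|^2}{\|\sigma\cdot v\|^2}
-\log\frac{\|\sigma\|^{2q}}{\|\sigma\cdot v\|^2}
\end{equation}
is bounded below on $G$. Here $\|\sigma\|$ is the Hilbert--Schmidt norm.
\end{proposition}

\begin{proof}
Norms multiply under tensor product. So it suffices to show that an arbitrary
pair $(v,w)$ is semistable exactly when
$c:=\inf_G\|\sigma\cdot w\|/\|\sigma\cdot v\|$ is positive. Orbits are
constructible, so their Zariski and classical closures agree.

Every point $[(v',w')]$ in the closure of $G\cdot[(v,w)]$ satisfies
$\|w'\|\geq c\|v'\|$. If $c>0$, this closure therefore misses $\PP(\V\oplus0)$.
If $c=0$, choose a minimizing sequence $\sigma_i$ for which $[\sigma_i\cdot v]$
converges. Then $\sigma_i\cdot[(v,w)]$ and $\sigma_i\cdot[(v,0)]$ have the same
limit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resultants and Hyperdiscriminants along a Pencil}\label{pencils}

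Let $M_k$ be the space of complex $k\times(N+1)$ matrices. A row $\ell$ is a
section of $L=\mathcal{O}(1)|_X$, with pointwise norm $|\ell|=|\ell z|/|z|$. We
write $X_A\subset X$ for the common zero set of the rows of $A$.

\subsection{The two polynomials}
The \textbf{resultant} $R$ is the irreducible polynomial on $M_{n+1}$ that
vanishes exactly when $X_A\neq\emptyset$. The \textbf{hyperdiscriminant}
$\Delta$ is the irreducible polynomial on $M_n$ that defines the dual variety of
$X\times\PP^{n-1}$ in its Segre embedding \cite{GKZ94,Pau12}. Each is
homogeneous and invariant under row operations of determinant one. Hence each is
homogeneous of positive degree in every row, and permuting rows changes it at
most by a sign.

Let $A\in M_n$ have rows $\ell_1,\dots,\ell_n$. At $x\in X_A$ we have the Jacobian
\[
\Jac_A(x)=\partial\ell_1\wedge\dots\wedge\partial\ell_n\in(K_X\otimes L^n)_x\ .
\]
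The hyperplane section $\sum y_i\ell_i(x)=0$ of $X\times\PP^{n-1}$ is singular at
$(x,y)$ precisely when $x\in X_A$ and $\sum y_i\partial\ell_i(x)=0$. Therefore
\begin{equation}\label{zeros}
\Delta(A)=0\iff \Jac_A(x)=0\ \text{ for some }x\in X_A\ .
\end{equation}

In local coordinates $u$, with a holomorphic lift $z(u)\in\C^{N+1}$ and with
$g_{i\bar j}$ the coefficients of $\om$, the natural metric on $K_X\otimes L^n$
gives
\begin{equation}\label{jac}
|\Jac_A|^2=\frac{|\det(\partial(Az)/\partial u)|^2}{|z|^{2n}\det(g_{i\bar j})}\ .
\end{equation}
The curvature of this metric is $\theta:=n\om-\Ric(\om)$. When $\Delta(A)\neq0$
the set $X_A$ has $d$ points, and we put
\[
\Lambda_X(A)=\sum_{x\in X_A}\log|\Jac_A(x)|^2\ .
\]

Finally, let $r=\deg R\cdot\deg\Delta$. The vectors $v=R^{\deg\Delta}$ and
$w=\Delta^{\deg R}$ lie in the modules $\V=\C_r[M_{n+1}]^{SL(n+1)}$ and
$\W=\C_r[M_n]^{SL(n)}$ of invariant forms of degree $r$.

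\begin{lemma}\label{degree}
The degree of $\V$ is $q=r$.
\end{lemma}

\begin{proof}
Each weight of $\V$ is a sum of $r$ of the $\epsilon_j$, so it lies in $rQ_N$.
A power of the leftmost maximal minor belongs to $\V$. Since $n<N$, its weight is
such a sum without $\epsilon_N$, so it lies on the boundary of $rQ_N$.
\end{proof}

\subsection{Changing one row}
We write $(\ell,B)$ for the matrix with first row $\ell$ and remaining rows $B$.

\begin{proposition}\label{row}
Let $(F,k,\eta)$ be either
\[
(\log|R|^2,\ n,\ 1)\qquad\text{or}\qquad
(\log|\Delta|^2-\Lambda_X,\ n-1,\ \theta)\ .
\]
Then for generic rows $\ell,\ell'$ and generic $B\in M_k$,
\begin{equation}\label{rule}
F(\ell,B)-F(\ell',B)=\int_{X_B}\log|\ell/\ell'|^2\ \eta\ .
\end{equation}
\end{proposition}

In the first case the integral is a sum over $d$ points. In the second we use the
existence of Lefschetz pencils \cite[\S2.1]{Voi03}, in this form: \emph{on a
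smooth complex projective curve, the ratio of two generic linear forms has simple
critical points with pairwise distinct critical values.}

\begin{proof}
Let $P$ be $R$ or $\Delta$. The polynomial $P(\ell-t\ell',B)$ is irreducible in
the variables $(t,\ell,\ell',B)$, since an invertible substitution turns it into
$P(\ell,B)$. By Gauss's lemma it is irreducible over $\C(\ell,\ell',B)$, so its
roots in $t$ are generically simple. Comparing its constant and leading
coefficients gives
\begin{equation}\label{roots}
\frac{P(\ell,B)}{P(\ell',B)}=\prod_{t\,:\,P(\ell-t\ell',B)=0}t\ .
\end{equation}
Put $f=\ell/\ell'$. For $P=R$ the roots are the $d$ distinct values of $f$ on
$X_B$. This proves the first case.

For $P=\Delta$, the rows $\ell_2,\dots,\ell_n$ of $B$ cut out a smooth curve
$C=X_B$ transversally.\footnote{If $n=1$, then $B$ is empty and $C=X$.} On $C$
the zeros of $\ell$ and $\ell'$ are simple and disjoint. Consider the Wronskian
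\[
W=(\ell'\partial\ell-\ell\,\partial\ell')\wedge\partial\ell_2\wedge\dots\wedge
\partial\ell_n\ \in H^0\big(C,(K_X\otimes L^{n+1})|_C\big)\ .
\]
As $\partial\ell_2,\dots,\partial\ell_n$ span the conormal directions, the divisor
of $W$ is the ramification divisor of $f:C\to\PP^1$. By \eqref{zeros}, the roots
in \eqref{roots} are the critical values of $f$. The pencil is Lefschetz, so
\begin{equation}\label{critical}
\log|\Delta(\ell,B)|^2-\log|\Delta(\ell',B)|^2=\sum_{W(x)=0}\log|f(x)|^2\ .
\end{equation}

Now define a function on $C$ by
\[
\psi=\log\frac{|W|^2}{|\ell|^2+|\ell'|^2}\ .
\]
It equals $\log|\Jac_{(\ell,B)}|^2$ at the zeros of $\ell$, and
$\log|\Jac_{(\ell',B)}|^2$ at the zeros of $\ell'$. With $\om_{\PP^1}$ the
Fubini--Study form of $\PP^1$, we have
\[
\ddc\log|f|^2=[\ell=0]-[\ell'=0]\ ,\qquad
\ddc\psi=[W=0]-\theta-f^*\om_{\PP^1}\ .
\]
The logarithmic poles of $\psi$ and $\log|f|^2$ are disjoint, so Green's formula
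$\int_C\psi\,\ddc\log|f|^2=\int_C\log|f|^2\,\ddc\psi$ applies. It reads
\begin{multline*}
\Lambda_X(\ell,B)-\Lambda_X(\ell',B)\\
=\sum_{W(x)=0}\log|f(x)|^2-\int_C\log|f|^2\,\theta
-d\int_{\PP^1}\log|t|^2\,\om_{\PP^1}\ .
\end{multline*}
The last integral vanishes by the symmetry $t\mapsto1/t$. Subtracting this
identity from \eqref{critical} proves the second case.
\end{proof}

\begin{remark}
This use of Green's formula is the familiar analytic form of Weil reciprocity.
The same symmetry underlies the metric on the Deligne pairing of a curve.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gaussian Averages and K-Energy Maps}\label{averages}

In this section $A,\ell,\ell'$ are independent standard Gaussian matrices and
rows, and $\sigma\in GL(N+1,\C)$. For a smooth real $(n-k,n-k)$-form $\eta$ on
$X$, and $\om_\vp=\om+\ddc\vp$, set
\[
\En_\eta(\vp)=\sum_{j=0}^{k}\int_X\vp\ \eta\wedge\om_\vp^{j}\wedge\om^{k-j}\ .
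\]
We abbreviate $\En_1$, the case $k=n$ and $\eta=1$, to $\En$.

\subsection{Changing all rows}

\begin{proposition}\label{energy}
Let $F$ be a Gaussian integrable function on $M_{k+1}$, symmetric in the rows,
which satisfies \eqref{rule} almost everywhere. Then
\[
\Ex F(A\sigma)-\Ex F(A)=\En_\eta(\vps)\ .
\]
\end{proposition}

\begin{proof}
For a unit vector $z$, the number $\ell z$ is a standard Gaussian. So the random
variable $\log|\ell\sigma|^2(x)-\vps(x)$ is integrable, and its law depends on
neither $x$ nor $\sigma$. In particular
\begin{equation}\label{mean}
\Ex\log|\ell\sigma|^2=\vps+\text{const}\ ,\qquad
\Ex\log|\ell\sigma/\ell'|^2=\vps\ .
\end{equation}
By Poincar\'e--Lelong, the current $[\ell\sigma=0]=\om+\ddc\log|\ell\sigma|^2$
therefore has expectation $\om_\sigma$ on any smooth subvariety of $X$ (compare
\cite[Lemma 3.1]{SZ99}).

Let $B\in M_k$ have independent rows, $j$ of them distributed as $\ell\sigma$ and
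$k-j$ as $\ell$. Cut $X$ by these rows in turn; by Bertini each cut is almost
surely transverse. This gives Crofton's formula
\begin{equation}\label{crofton}
\Ex\int_{X_B}\alpha=\int_X\alpha\wedge\om_\sigma^j\wedge\om^{k-j}
\end{equation}
for smooth $(n-k,n-k)$-forms $\alpha$. Here and in the next step Fubini's theorem
applies, because the mass of a fixed smooth form on $X_B$ is at most a constant
times $\int_{X_B}\om^{n-k}=d$.

Now average \eqref{rule}, first over $\ell,\ell'$ and then over an independent $B$
as above. By \eqref{mean} and \eqref{crofton},
\[
\Ex\big(F(\ell\sigma,B)-F(\ell',B)\big)=\Ex\int_{X_B}\vps\,\eta
=\int_X\vps\ \eta\wedge\om_\sigma^j\wedge\om^{k-j}\ .
\]
The two matrices on the left have respectively $j+1$ and $j$ rows multiplied by
$\sigma$. Since $F$ is symmetric, the sum over $j=0,\dots,k$ telescopes.
\end{proof}

\subsection{The entropy}

\begin{proposition}\label{entropy}
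The function $\Lambda_X$ is Gaussian integrable, and
\[
\Ex\Lambda_X(A\sigma)-\Ex\Lambda_X(A)
=\int_X\Big(n\vps+\log\frac{\om_\sigma^n}{\om^n}\Big)\,\om_\sigma^n\ .
\]
\end{proposition}

\begin{proof}
Write \eqref{jac} for $X$ with the lift $z(u)$, and for $\sigma X$ with the lift
$\sigma z(u)$. The numerator for $(X,A\sigma)$ equals that for $(\sigma X,A)$, so
\[
\Lambda_X(A\sigma)-\Lambda_{\sigma X}(A)
=\sum_{x\in X_{A\sigma}}\Big(n\vps+\log\frac{\om_\sigma^n}{\om^n}\Big)(x)\ .
\]
By \eqref{crofton} the right side has the required expectation. It remains to
show that $\Ex\Lambda_X(A)$ exists and depends only on $n$ and $d$, so that it is
the same for $X$ and $\sigma X$. This is a case of the Kac--Rice formula, which
we check directly.

The set $\Gamma=\{(x,A)\mid x\in X_A\}$ is a vector bundle over $X$. Off sets of
measure zero, the projection $p:\Gamma\to M_n$ is a $d$-sheeted covering. If
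$\gamma$ denotes Gaussian volume forms, then
\[
\Ex\Lambda_X(A)=\int_\Gamma\log|\Jac_A(x)|^2\ p^*\gamma\ .
\]
We integrate first over the fiber at a point $x\in X$. After a unitary change of
coordinates, $X$ is parametrized near $x$ by $z(u)=(1,u,O(|u|^2))$. Split $A$ into
blocks $(a\,|\,Y\,|\,Z)$ of widths $1$, $n$, $N-n$. Then $(u,Y,Z)$ are coordinates
on $\Gamma$, and $a=-Yu+O(|u|^2)$. At $u=0$ the form $\om^n/n!$ is $\pi^{-n}$ times
Lebesgue measure. Hence, along this fiber,
\[
|\Jac_A(x)|=|\det Y|\ ,\qquad
p^*\gamma=|\det Y|^2\ \frac{\om^n}{n!}\wedge\gamma(Y,Z)\ .
\]
The fiber integral is thus the same multiple of $\om^n$ at every $x$, and
\[
\Ex\Lambda_X(A)=\frac{d}{n!}\ \Ex\big(|\det Y|^2\log|\det Y|^2\big)\ ,
\]
with $Y$ a standard Gaussian $n\times n$ matrix. The same computation with the
absolute value of the logarithm proves integrability.
\end{proof}

\subsection{The K-energy}
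We use two standard formulas, both checked in Section \ref{kahler}:
\begin{align}
d\cdot\nu_\om(\vp)&=\int_X\log\frac{\om_\vp^n}{\om^n}\ \om_\vp^n
-\En_{\Ric(\om)}(\vp)+\frac{\mu}{n+1}\En(\vp)\ ,\label{chentian}\\
J_\om(\vp)&=\frac1d\int_X\vp\,\om^n-\frac{\En(\vp)}{d(n+1)}\ .\label{aubin}
\end{align}

\begin{proof}[Proof of Theorem \ref{formula}]
Apply Proposition \ref{energy} to the two cases of Proposition \ref{row}. The
first gives
\begin{equation}\label{hR}
\h(\sigma\cdot R)=\En(\vps)\ .
\end{equation}
The second, together with Proposition \ref{entropy}, gives
\[
\h(\sigma\cdot\Delta)=\En_\theta(\vps)+n\int_X\vps\,\om_\sigma^n
+\int_X\log\frac{\om_\sigma^n}{\om^n}\ \om_\sigma^n\ .
\]
Since $\theta=n\om-\Ric(\om)$, the first two terms add up to
$n\En(\vps)-\En_{\Ric(\om)}(\vps)$. By \eqref{chentian},
\begin{equation}\label{hD}
\h(\sigma\cdot\Delta)=d\cdot\nu_\om(\vps)+\Big(n-\frac{\mu}{n+1}\Big)\En(\vps)\ .
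\end{equation}
For $\sigma=t\mathbb{I}$ we have $\nu_\om(\vps)=0$ and
$\En(\vps)=d(n+1)\log|t|^2$. In this case \eqref{hR} and \eqref{hD} say that
\begin{equation}\label{degrees}
\deg R=d(n+1)\ ,\qquad \deg\Delta=d\big(n(n+1)-\mu\big)\ .
\end{equation}
Eliminating $\En$ between \eqref{hR} and \eqref{hD} now gives the theorem.
\end{proof}

\subsection{Properness and stability}
Two well known estimates complete the argument. For the first, compare
\cite{BGS94}.

\begin{lemma}\label{mahler}
On nonzero homogeneous polynomials of degree $D$ on $\C^s$, the difference
$\h(P)-\log\|P\|^2$ is bounded, for any norm.
\end{lemma}

\begin{proof}
We may use the supremum norm on the unit ball and assume $\|P\|=|P(a)|=1$ with
$|a|\leq1$. Write $\log|P|^2=U^+-U^-$ for the decomposition into positive and
negative parts, and let $\xi$ be a standard Gaussian vector. Since
$U^+\leq D\log^+|\cdot|^2$, both $\Ex U^+(\xi)$ and $\Ex U^+(a+2\xi)$ are bounded
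independently of $P$. The sub-mean value inequality at $a$ gives
$\Ex U^-(a+2\xi)\leq\Ex U^+(a+2\xi)$. The density of $\xi$ is at most
$4^se^{1/2}$ times that of $a+2\xi$, so $\Ex U^-(\xi)$ is bounded too.
\end{proof}

\begin{lemma}\label{sup}
Uniformly in $\sigma$, we have $\frac1d\int_X\vps\,\om^n=\log\|\sigma\|^2+O(1)$.
\end{lemma}

\begin{proof}
As $X$ lies in no hyperplane, $\sigma\mapsto\max_X|\sigma z|/|z|$ is a norm on
square matrices. Hence $\max_X\vps=\log\|\sigma\|^2+O(1)$. Also
$\operatorname{tr}_\om\ddc\vps>-n$, and the Green function of $(X,\om)$ is bounded
below. Green's representation formula therefore gives
$0\leq\max_X\vps-\frac1d\int_X\vps\,\om^n\leq C(X,\om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{mahler},
\begin{align*}
\log\|\sigma\cdot v\|^2&=\deg(\Delta)\,\h(\sigma\cdot R)+O(1)\ ,\\
\log\|\sigma\cdot w\|^2&=\deg(R)\,\h(\sigma\cdot\Delta)+O(1)\ .
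\end{align*}
Theorem \ref{formula} then gives
\[
\log\frac{\|\sigma\cdot w\|^2}{\|\sigma\cdot v\|^2}=d^2(n+1)\,\nu_\om(\vps)+O(1)\ .
\]
Since $r=d(n+1)\deg\Delta$, formulas \eqref{aubin}, \eqref{hR} and Lemma \ref{sup}
give
\[
\log\frac{\|\sigma\|^{2r}}{\|\sigma\cdot v\|^2}=r\,J_\om(\vps)+O(1)\ .
\]
We have $q=r$ by Lemma \ref{degree}. So by \eqref{degrees}, the function
\eqref{pm} equals
\[
d^2(n+1)\Big((m+1)\,\nu_\om(\vps)-\big(n(n+1)-\mu\big)J_\om(\vps)\Big)+O(1)\ .
\]
Proposition \ref{norms} now yields the assertion about the exponent $m$.

Because $n(n+1)-\mu=\deg(\Delta)/d>0$, stability implies properness. Conversely,
suppose that $\nu_\om-cJ_\om$ is bounded below on $\mathcal{B}$ with $c>0$. As
$J_\om\geq0$, the manifold $X$ is stable with any exponent $m$ such that
$(m+1)c\geq n(n+1)-\mu$.
\end{proof}

\begin{remark}
Linear normality entered only in Lemma \ref{sup}, and only through the fact that
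$X$ spans $\PP^N$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix I: Energy Functionals in K\"ahler Geometry}\label{kahler}

Our conventions are $\Ric(\om)=-\ddc\log\det(g_{i\bar j})$ and
$S(\om)\,\om^n=n\Ric(\om)\wedge\om^{n-1}$. The volume is $\int_X\om^n=d$, and
$\mu$ is the mean of $S(\om)$. The \textbf{Mabuchi energy}, or K-energy, is
determined on K\"ahler potentials by $\nu_\om(0)=0$ and by its derivative along
paths,
\[
\dot\nu_\om=-\frac1d\int_X\dot\vp\,\big(S(\om_\vp)-\mu\big)\,\om_\vp^n\ .
\]

Formula \eqref{chentian} is due to Chen and Tian \cite{Che00,Tia00}. Both sides
vanish at $\vp=0$, so we compare derivatives. For closed $\eta$, integration by
parts gives $\dot\En_\eta=(k+1)\int_X\dot\vp\,\eta\wedge\om_\vp^k$. The derivative
of the first term on the right of \eqref{chentian} is
\[
n\int_X\log\frac{\om_\vp^n}{\om^n}\ \ddc\dot\vp\wedge\om_\vp^{n-1}
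=n\int_X\dot\vp\,\big(\Ric(\om)-\Ric(\om_\vp)\big)\wedge\om_\vp^{n-1}\ .
\]
The three derivatives add up to $d\cdot\dot\nu_\om$, as required.

\textbf{Aubin's functional} is
\[
J_\om(\vp)=\frac1d\sum_{i=0}^{n-1}\frac{i+1}{n+1}\int_X\frac{\sqrt{-1}}{2\pi}\,
\partial\vp\wedge\overline{\partial}\vp\wedge\om^i\wedge\om_\vp^{n-1-i}\ \geq0\ .
\]
To obtain \eqref{aubin}, integrate by parts in
\begin{align*}
(n+1)\int_X\vp\,\om^n-\En(\vp)
&=\sum_{j=1}^n\int_X\vp\,(\om^j-\om_\vp^j)\wedge\om^{n-j}\\
&=-\sum_{i=0}^{n-1}(i+1)\int_X\vp\ \ddc\vp\wedge\om^i\wedge\om_\vp^{n-1-i}\ .
\end{align*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix II: Deligne Pairings vs.\ Pencils}\label{comparison}

Kapadia's proof of Theorem \ref{formula} takes the theory of metrized Deligne
pairings as its starting point. In return it produces a canonical isomorphism
that makes sense in families. Theorem \ref{main} needs only an identity between
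real numbers, and the table shows what replaces each ingredient.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{0.45\textwidth}|p{0.45\textwidth}}
\textbf{Deligne pairings} \cite{Kap14} & \textbf{Pencils}\\
\hline
Zhang's identification of $\langle L,\dots,L\rangle$ with the Chow line
& The product of the roots of a polynomial, \eqref{roots}\\
\hline
Induction and projection formulas on $X\times(\PP^{N\vee})^n$, identifying
$\langle K_XL^n,L,\dots,L\rangle$ with the discriminant line
& Green's formula on one curve, Proposition \ref{row}\\
\hline
Deligne metrics, their compatibility with these isomorphisms, and the change of
metric formula
& Two Gaussian averages, Propositions \ref{energy} and \ref{entropy}\\
\end{tabular}

\smallskip
{\small Table 1.}
\end{center}

\end{document}
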